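\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[most]{tcolorbox}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtcolorbox{thmbox}{colback=white,colframe=black!75!black}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Boo}{\{0,1\}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{Optimal Local Correction and List Decoding Over Boolean Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amireddy, Behera, Srinivasan and Sudan showed that degree-$d$ polynomials on the Boolean slice of weight $k\le n/2$, with coefficients in any Abelian group, form a code of relative distance about $(k/n)^d$. We show how to decode this code, for constant $d$ and all $k$ larger than a constant.

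We give a local corrector that works up to half the distance. It makes $O(\min\{k,n/k\}^d)$ queries times the cost of local correction on a Boolean cube of dimension about $2k^2/n$, and we prove that $\Omega(\min\{k,n/k\}^d)$ queries are necessary. This determines the query complexity up to a constant factor for every group of bounded exponent, and for every group when $k=O(\sqrt n)$. In all other cases it is determined up to a polylogarithmic factor. We also show that the list size up to a $1-\eps$ fraction of the distance is bounded independently of $n$, $k$ and the group, and we give a local list corrector for this radius that makes $\poly(n/k,\log k)$ queries. This answers the local decoding and list decoding questions of Amireddy, Behera, Srinivasan, Sudan and Willumsgaard (2026).

The distance tends to zero with $k/n$, so the usual expansion arguments lose too much. The main tool is a sampling lemma with a sharp constant for sets of density of order $(k/n)^d$, which we prove using global hypercontractivity.
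\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The Ore--DeMillo--Lipton--Schwartz--Zippel (ODLSZ) lemma says that low-degree polynomials form an error-correcting code. Many of its uses in complexity theory need more than this: they need to recover a polynomial from a corrupted table of its values, often by reading only a few entries. On the Boolean cube, degree-$d$ polynomials over any Abelian group have relative distance $2^{-d}$, and they can be locally corrected up to half this distance and locally list corrected up to the full distance \cite{ABPSS24,ABPSS25}.

This paper is about the \emph{Boolean slice} $\Boo^n_k$, the set of points of Hamming weight $k$. Complementing all the variables if necessary, we assume throughout that $k\le n/2$, and we write $p=k/n$. Let $\cP_d(n,k,G)$ be the set of functions on $\Boo^n_k$ given by polynomials of degree at most $d$ with coefficients in an Abelian group $G$. The ODLSZ lemma for slices \cite{ABSS25} shows that this code has relative distance $(1-o(1))p^d$. The code is also locally testable \cite{ABSSW26}, and the latter paper asks whether it can be locally decoded and list decoded. We study the following form of the question.

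\begin{center}
\emph{How many errors can be corrected on the slice, and how many queries does it take\\ to recover one value of the polynomial?}
\end{center}

Our answer is stated in terms of the same problem on the cube. Fix $d\ge1$, and let $q_G(m)$ be the least number of queries that suffices to locally correct degree-$d$ polynomials from a $2^{-d-2}$ fraction of errors on all cubes of dimension at most $m$. It is known that $q_G(m)=\polylog(m)$ for every $G$, and that $q_G(m)=O(1)$ when $G$ has bounded exponent \cite{ABPSS25}.

\begin{thmbox}
\begin{theorem}[Main Theorem]\label{thm:main}
Fix $d\ge1$ and $\eps\in(0,1/2)$. There is a $k_0$ such that the following holds for all $k_0\le k\le n/2$ and every non-trivial Abelian group $G$. The code $\cP_d(n,k,G)$ has a local corrector for radius $(1/2-\eps)p^d$ that makes
\[
O_{d,\eps}\Big(\min\{k,\,n/k\}^d\cdot q_G\big(\lceil 2k^2/n\rceil\big)\Big)
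\]
queries. Every local corrector for this radius makes $\Omega_{d,\eps}(\min\{k,n/k\}^d)$ queries.
\end{theorem}
\end{thmbox}

Over $\mathbb F_2$, for example, the query complexity is $\Theta(\min\{k,n/k\}^d)$. It is not monotone in $k$, and the hardest slices are those with $k\approx\sqrt n$.

\paragraph{Tightness.} The monomial $x_1\cdots x_d$ is non-zero on at most a $p^d$ fraction of the slice, so the radius cannot exceed $p^d/2$. The two query bounds match up to a constant if $G$ has bounded exponent or $k=O(\sqrt n)$. Otherwise they differ by the factor $q_G$, which is polylogarithmic, and we do not close this gap.

\paragraph{Proof Techniques.} As on the cube \cite{ABPSS24,ABPSS25}, the corrector has two stages.

The first stage reduces the error rate to $\eta p^d$, for a small constant $\eta$, using $O(1)$ queries. Given a point, it picks a random sub-slice of constant size through that point and decodes there by brute force. When $p$ is constant, an eigenvalue bound shows that this works. When $p$ is small, the sub-slice has to lie inside a set $U$ of only $\Lambda k$ coordinates, where $\Lambda$ is a constant. The density of errors inside $U$ is then far from concentrated. Its mean is about $p^d$, but it jumps to about $\Lambda^{-d}$ on the rare $U$ that contain a heavily corrupted monomial, and such $U$ can account for all the errors. We show that the height of the jump is under control: a set of density $\theta p^d$ has almost none of its mass in sets $U$ where its density exceeds $(\theta+\eps)\Lambda^{-d}$ (\Cref{lem:sparse}). Since the constant $\theta$ is preserved, we can decode all the way to half the distance.

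The second stage computes the value at an arbitrary point $x$. Interpolation writes $P(x)$ as a combination of $O(\min\{k,n/k\}^d)$ values of $P$. These values are at points whose intersection with $x$ may have an atypical size, and all such points could be corrupted. We therefore move all of them at once along a single auxiliary cube. The \emph{combination} is a degree-$d$ polynomial on that cube, and one call to the cube corrector recovers it.

\paragraph{Related Work.} Local correction on the cube over arbitrary fields was first studied by Bafna, Srinivasan and Sudan \cite{BSS20}. We use the results of \cite{ABPSS25} for the cube as black boxes and do not improve them. Local list correction on larger grids appears in \cite{ABSS25b}, and testing on slices in \cite{DDGKS17,KLMZ24,ABSSW26}. We take from \cite{ABSS25} the random subcubes of the balanced slice, the restriction to $2k$ random coordinates, and the use of explicit eigenvectors to bound eigenvalues. The idea of using the basis of Anstee, R\'onyai and Sali \cite{ARS02} for polynomials over groups is from \cite{ABSSW26}. The analytic input to \Cref{lem:sparse} is the inequality of Keevash, Lifshitz, Long and Minzer \cite{KLLM24}. Choosing among local candidates by comparing them with advice goes back to \cite{STV01}.

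\subsection{Decoding Beyond Half the Distance}

Over fixed prime fields, the list-decoding radius of Reed--Muller codes of constant degree equals their distance \cite{GKZ08,BL18}, and the same holds on the cube over every Abelian group \cite{ABPSS25}. For small $p$, the Johnson bound for $\cP_d(n,k,G)$ barely exceeds half the distance. We reach the full distance, with a list size that does not grow as $p\to0$.

\begin{thmbox}
\begin{theorem}[List size]\label{thm:list}
For $d\ge1$ and $\eps\in(0,1)$ there are $L$ and $k_0$ such that the following holds for all $k_0\le k\le n/2$ and every Abelian group $G$. Every $f:\Boo^n_k\to G$ is within distance $(1-\eps)p^d$ of at most $L$ members of $\cP_d(n,k,G)$.
\end{theorem}
\end{thmbox}

The radius is tight, since all $\binom nd$ monomials of degree $d$ are within distance $p^d$ of zero. The list can also be accessed locally.

\begin{thmbox}
\begin{theorem}[Local list correction]\label{thm:llc}
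For $d\ge1$ and $\eps\in(0,1)$ there are $C$ and $k_0$ such that the following holds for all $k_0\le k\le n/2$ and every Abelian group $G$. The code $\cP_d(n,k,G)$ has a local list corrector for radius $(1-\eps)p^d$ that makes at most $(n/k)^C(\log k)^C$ queries and outputs at most $(n/k)^C$ algorithms.
\end{theorem}
\end{thmbox}

We have not optimized the exponent $C$.

\paragraph{Organization of the paper.} \Cref{sec:prelim} collects definitions and known results, and \Cref{sec:samplers} proves two sampling lemmas. \Cref{thm:main,thm:list,thm:llc} are proved in \Cref{sec:correct,sec:list,sec:llc} respectively.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations.} We identify points of $\Boo^n$ with subsets of $[n]$, and write $\binom Uk$ for the points of the slice contained in $U$. For $E\subseteq\Boo^n_k$, let $\mu(E)$ be its density and let $\mu_U(E)$ be its density in $\binom Uk$. Distance means relative Hamming distance, and $z_+=\max\{z,0\}$. Implicit constants may depend on $d$ and $\eps$, but never on $n$, $k$ or $G$. We always assume that $k$ is sufficiently large in terms of the constants in use. Random choices are uniform unless stated otherwise.

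A perfect matching $M$ of $[2k]$ defines the \emph{subcube} $\cC_M\subseteq\Boo^{2k}_k$ of sets containing exactly one end of each edge. It is a copy of $\Boo^k$, and restricting a polynomial to it does not increase the degree.

\begin{definition}
A \emph{local corrector} for radius $\delta$ is a randomized algorithm with oracle access to $f$. Whenever $f$ is within distance $\delta$ of a codeword $P$, on every input $x$ it outputs $P(x)$ with probability at least $3/4$.

A \emph{local list corrector} for radius $\delta$ queries $f$ and outputs a list of randomized oracle algorithms. With probability at least $3/4$, for every codeword $P$ within distance $\delta$ of $f$, some algorithm in the list outputs $P(x)$ with probability at least $3/4$ on every input $x$. The query bound applies both to producing the list and to each run of a listed algorithm.
\end{definition}

We count only queries. Repeating an algorithm $O(\log(1/\beta))$ times and taking the most frequent answer reduces its error probability to $\beta$.

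A \emph{randomized oracle} for $P$ has \emph{error rate} $\delta$ if it is wrong at a random point with probability at most $\delta$. It uses fresh coins at each new point and repeats its answer at an old one, so it can be viewed as a random function.

\paragraph{Basic Tools.} We use four known results, along with the ODLSZ lemma on the cube.

\begin{theorem}[{\cite[Theorem 1.1]{ABSS25}}]\label{thm:dist}
There is an absolute constant $c>0$ such that for $d\le k^c$ and $k\le n/2$, distinct members of $\cP_d(n,k,G)$ are at distance at least $(1-k^{-c})p^d$.
\end{theorem}

\begin{theorem}[\cite{ABPSS25}]\label{thm:cube}
Fix $d$ and $\eps>0$, and consider degree-$d$ polynomials on $\Boo^m$ over any Abelian group $G$.
\begin{enumerate}
\item $q_G(m)=\widetilde O(\log m)^d$. If $G$ has finite exponent $M$, then $q_G(m)=O_{d,M}(1)$.
\item Every function is within distance $2^{-d}-\eps$ of $O_{d,\eps}(1)$ polynomials.
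\item There is a local list corrector for radius $2^{-d}-\eps$ that makes $\polylog(m)$ queries and outputs $O_{d,\eps}(1)$ algorithms.
\end{enumerate}
\end{theorem}

Fix a set $R$ of $2d$ coordinates, and order the coordinates so that $R$ comes last. Call a set $S$ with $|S|\le d$ \emph{admissible} if $S$ contains at most half of every suffix of this order.

\begin{lemma}[\cite{ARS02}; see also \cite{ABSSW26}]\label{lem:basis}
If $d\le k\le n-d$, then every $P\in\cP_d(n,k,G)$ has a unique expansion $\sum_S c_S\prod_{i\in S}x_i$ over admissible sets $S$, with $c_S\in G$.
\end{lemma}

Only suffixes of length less than $2d$ impose a condition, and these lie in $R$. So for $|S|\le d$, admissibility depends only on $S\cap R$. This gives the \emph{restriction property}: if $T\supseteq R$ and $|T|\ge k+d$, then the expansion of $P$ on $\binom Tk$ is obtained by deleting the terms with $S\not\subseteq T$.

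For $a\in(0,1/2]$, an \emph{$a$-biased} set contains each coordinate independently with probability $a$. Under this distribution the functions $\chi^a_S(z)=\prod_{i\in S}(z_i-a)$ are orthogonal, with squared norm $(a(1-a))^{|S|}$.

\begin{theorem}[Global hypercontractivity \cite{KLLM24}]\label{thm:kllm}
Let $\ell=\sum_{|S|\le d}c_S\chi_S^a$ have real coefficients, and put
\[
\beta=\max_S\sum_{S'\supseteq S}c_{S'}^2\,(a(1-a))^{|S'\setminus S|}.
\]
Then $\E[\ell^4]\le 625^d\,\beta\,\E[\ell^2]$ under the $a$-biased distribution.
\end{theorem}

This is the inequality $\|T_{1/5}f\|_4^4\le\max_S I_S(f)\cdot\|f\|_2^2$ of \cite{KLLM24}, where the $I_S$ are the generalized influences, applied to $f=T_5\ell$.

\section{Sampling Lemmas for Slices}\label{sec:samplers}

\subsection{Symmetric Samplers}

The first lemma says that a symmetric random subset of the slice is a good sampler as soon as two of its points usually intersect in about the expected size.

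\begin{lemma}\label{lem:variance}
Let $u\ge2k$, and let $\cD$ be a random non-empty subset of $\Boo^u_k$ whose law is invariant under permutations of the coordinates. Let $y,y'$ be independent random points of $\cD$, and put
\[
\gamma=\frac1k\,\E\Big|\,|y\cap y'|-\frac{k^2}{u}\Big|.
\]
For every $E\subseteq\Boo^u_k$, the density of $E$ in $\cD$ has mean $\mu(E)$ and variance $O(\gamma+k^{-1/2})\cdot\mu(E)$.
\end{lemma}

\begin{proof}
The mean is $\mu(E)$ by symmetry, and the second moment is $\Pr[y,y'\in E]$. Given $|y\cap y'|=o$, the pair $(y,y')$ is uniform among pairs with this intersection size. Let $W_o$ be the corresponding random walk. The walks $W_o$ have common orthogonal eigenspaces $V_0,\dots,V_k$, where $V_0$ consists of the constants and $V_i$ contains $\prod_{t\le i}(y_{2t-1}-y_{2t})$ \cite{Fil16}. Let $\theta_i(o)$ be the eigenvalue of $W_o$ on $V_i$. The variance is at most $\mu(E)\cdot\max_{i\ge1}\E_o|\theta_i(o)|$.

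Fix $y$ with $y_{2t-1}=1$ and $y_{2t}=0$ for all $t\le i$. A step of $W_o$ keeps a random $o$-subset of $y$ and independently adds a random $(k-o)$-subset of its complement. Writing $A_t=y'_{2t-1}$ and $B_t=y'_{2t}$, we have
\[
\theta_i(o)=\E\prod_{t\le i}(A_t-B_t).
\]
Put $r=\lfloor\sqrt k\rfloor$. Conditioned on fewer than $r$ other pairs, $A_t$ and $B_t$ are independent, and their means are within $2r/k$ of $o/k$ and $(k-o)/(u-k)$ respectively. So these means differ by at most
\[
\xi:=\frac2k\Big|o-\frac{k^2}{u}\Big|+\frac{4r}{k}.
\]
If $1\le i\le r$, conditioning on the first $i-1$ pairs gives $|\theta_i(o)|\le\xi$. Suppose $i>r$. Two independent bits whose means differ by at most $\xi$ are unequal with probability at most $(1+\xi^2)/2$. The product vanishes unless $A_t\ne B_t$ for all $t\le r$, so $|\theta_i(o)|\le(5/8)^r$ if $\xi\le1/2$. In every case $|\theta_i(o)|\le2\xi+(5/8)^r$. Averaging over $o$ finishes the proof.
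\end{proof}

Two random points of a subcube $\cC_M$ intersect in $\mathrm{Bin}(k,1/2)$ elements. So for random $M$, \Cref{lem:variance} gives variance $O(k^{-1/2})$.

\subsection{A Sharp Sampler for Sparse Slices}

\begin{thmbox}
\begin{lemma}[Main Lemma]\label{lem:sparse}
For all $d\ge1$, $\theta\in(0,1]$ and $\eps,\eta>0$, there are integers $\Lambda\ge2$ and $k_0$, and a real $p_0\in(0,1/\Lambda]$, with the following property. Suppose $k\ge k_0$ and $p\le p_0$, and let $E\subseteq\Boo^n_k$ satisfy $\mu(E)\le\theta p^d$. Then a random set $U$ of $\Lambda k$ coordinates satisfies
\[
\E_U\big(\mu_U(E)-(\theta+\eps)\Lambda^{-d}\big)_+\;\le\;\eta\,p^d .
\]
\end{lemma}
\end{thmbox}

The constant $\theta$ cannot be lowered, as one sees by taking $E$ to be a random $\theta$ fraction of the points containing a fixed $d$-set. We first prove a version for product distributions.

\begin{lemma}\label{lem:biased}
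Fix $d\ge1$, $\theta\in(0,1]$, $\eps>0$ and $\rho\in(0,1)$. Let $\varphi:\Boo^n\to[0,1]$ have $a$-biased mean at most $\theta a^d$. Let $V$ be $(a/\rho)$-biased, let $Z$ keep each element of $V$ independently with probability $\rho$, and put $g(V)=\E[\varphi(Z)\mid V]$. Then
\[
\E\big(g-(\theta+\eps)\rho^d\big)_+\le\Big(\frac{\rho}{2\eps}+o(1)\Big)a^d,
\]
where $o(1)\to0$ as $a\to0$, uniformly in $n$ and $\varphi$.
\end{lemma}

\begin{proof}
Put $b=a/\rho$ and $v=a(1-a)$. The set $Z$ is $a$-biased. Expand $\varphi=\sum_Sc_S\chi_S^a$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\sum_Sc_S^2\,v^{|S|}=\E[\varphi^2]\le a^d .
\end{equation}
Since $\E[z_i-a\mid V]=\rho(\mathbf 1_{i\in V}-b)$, we have $g=\sum_S\rho^{|S|}c_S\chi_S^b$. The term of $S$ has squared norm $c_S^2(\rho^2b(1-b))^{|S|}\le c_S^2(\rho v)^{|S|}$.

Let $\cH$ be the family of $d$-sets $S$ with $|c_S|\ge a^{1/8}$. By \eqref{eq:parseval}, $|\cH|\le2^da^{-1/4}$. Write $g=g_{\rm high}+g_{\rm light}+g_{\cH}$, where the three parts consist of the terms with $|S|>d$, the terms with $|S|\le d$ and $S\notin\cH$, and the terms with $S\in\cH$.

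\emph{High terms.} By \eqref{eq:parseval}, $\E[g_{\rm high}^2]\le\rho^{d+1}a^d$.

\emph{Light terms.} Let $\ell$ be the part of $\varphi$ consisting of the light terms. We bound the parameter $\beta$ of \Cref{thm:kllm} for $\ell$. For $|S|<d$ the sum defining $\beta$ is at most $a^d/v^{|S|}\le2^da$, by \eqref{eq:parseval}. For $|S|=d$ it is at most $a^{1/4}$. So $\beta\le2^da^{1/4}$. By H\"older's inequality and \Cref{thm:kllm},
\[
\|\ell\|_2^2=\langle\varphi,\ell\rangle\le\|\varphi\|_{4/3}\|\ell\|_4\le a^{3d/4}\big(625^d\beta\|\ell\|_2^2\big)^{1/4}.
\]
Therefore $\E[g_{\rm light}^2]\le\|\ell\|_2^2\le(625^d\beta)^{1/3}a^d=o(a^d)$.

\emph{Heavy terms.} For a $d$-set $S$,
\[
c_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,\E[\varphi(Z)\mid Z\cap S=T].
\]
Since $\varphi\ge0$ has mean at most $\theta a^d$, the conditional expectation is at most $\theta$ for $T=S$ and at most $2^da$ for every other $T$. Hence $-4^da\le c_S\le\theta+4^da$. Also $\chi^b_S(V)=(1-b)^d$ if $S\subseteq V$, and $|\chi_S^b(V)|\le b$ otherwise. Let $X$ be the number of $S\in\cH$ contained in $V$. Since $b|\cH|=o(1)$, for small $a$ we get
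\[
g_\cH\le\rho^d\big((\theta+4^da)X+2b|\cH|\big)\le\rho^d\big(\theta+\eps/2+2(X-1)_+\big).
\]
Two distinct $d$-sets cover at least $d+1$ coordinates. So
\[
\E(X-1)_+\le\E\binom X2\le|\cH|^2b^{d+1}=O(a^{d+1/2}).
\]

Finally we use the inequality $(z-t)_+\le z^2/(4t)$, valid for $t>0$. It gives
\[
\big(g-(\theta+\eps)\rho^d\big)_+\le2\rho^d(X-1)_++\frac{(g_{\rm high}+g_{\rm light})^2}{2\eps\rho^d}.
\]
Take expectations, using the orthogonality of $g_{\rm high}$ and $g_{\rm light}$.
\end{proof}

\begin{proof}[Proof of \Cref{lem:sparse}]
Choose $\kappa\in(0,1/10]$, depending only on $d$, $\theta$ and $\eps$, such that
\[
(1-\kappa)(\theta+\eps)\ge(\theta+\eps/2)\Big(\frac{1+2\kappa}{1-\kappa}\Big)^d .
\]
Put $a=(1+2\kappa)p$ and $\rho=(1+2\kappa)/((1-\kappa)\Lambda)\le2/\Lambda$. Define $\varphi(Z)=\mu_Z(E)$ if $|Z|\ge k$, and $\varphi(Z)=0$ otherwise. Its $a$-biased mean is at most $\mu(E)\le\theta a^d$. With $V$ and $g$ as in \Cref{lem:biased}, the set $V$ has bias $(1-\kappa)\Lambda p$, and for $|V|\ge k$,
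\[
g(V)=\Pr[\mathrm{Bin}(|V|,\rho)\ge k]\cdot\mu_V(E).
\]
Let $I=[(1-2\kappa)\Lambda k,\,\Lambda k]$. For $m\in I$ we have $m\rho\ge(1+\kappa/2)k$. So for large $k$, Chebyshev's inequality gives $\Pr[|V|\in I]\ge1/2$, and $g(V)\ge(1-\kappa)\mu_V(E)$ whenever $|V|\in I$.

Put $t=(\theta+\eps)\Lambda^{-d}$. For each integer $m\in I$, the number $\mu_U(E)$ is the average of $\mu_V(E)$ over the $m$-subsets $V$ of $U$. By Jensen's inequality and the choice of $\kappa$,
\begin{align*}
\E(\mu_U(E)-t)_+&\le\E\big[(\mu_V(E)-t)_+\;\big|\;|V|\in I\big]\\
&\le4\,\E\big(g-(1-\kappa)t\big)_+\;\le\;4\,\E\big(g-(\theta+\eps/2)\rho^d\big)_+ .
\end{align*}
By \Cref{lem:biased}, this is at most $4(\rho/\eps+o(1))(2p)^d$. Choose $\Lambda$ large, and then $p_0$ small.
\end{proof}

\section{Local Correction}\label{sec:correct}

\subsection{Reducing the Error}

\begin{lemma}\label{lem:reduce}
Fix $\eps\in(0,1/2)$ and $\eta>0$. Given $f$ within distance $(1/2-\eps)p^d$ of $P\in\cP_d(n,k,G)$, we can simulate a randomized oracle for $P$ of error rate $\eta p^d$, using $O_{d,\eps,\eta}(1)$ queries to $f$ per call.
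\end{lemma}

\begin{proof}
Let $\Lambda$ and $p_0$ be given by \Cref{lem:sparse} with $(1/2-\eps,\ \eps/4,\ \eta\eps/8)$ in place of $(\theta,\eps,\eta)$. Put $u=\Lambda k$ if $p\le p_0$, and $u=n$ otherwise. Then $\rho:=k/u$ lies in $[p_0,1/2]$. Let $K$ be a large constant, assume $k\ge K^2$, and put $s=\lfloor k/K\rfloor$. Define
\[
t'=\big(\tfrac12-\tfrac{3\eps}4\big)\rho^d,\qquad t=\big(\tfrac12-\tfrac\eps2\big)\rho^d,\qquad r=\big(\tfrac12-\tfrac\eps4\big)\rho^d .
\]

\paragraph{The oracle.} On input $y$, do the following.
\begin{enumerate}
\item Choose a random $U\supseteq y$ of size $u$.
\item Split $y$ at random into $K$ blocks of size $s$ and a remainder $F$. Choose $\lfloor(u-k)/s\rfloor$ further disjoint random blocks of size $s$ in $U\setminus y$. Let $N$ be the total number of blocks.
\item Let $\cD$ consist of all unions of $F$ with $K$ blocks. This is a copy of $\Boo^N_K$. Query $f$ on all of $\cD$.
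\item If some degree-$d$ polynomial $Q$ on $\cD$ is at distance less than $r$ from $f|_\cD$, output $Q(y)$. Otherwise output $f(y)$.
\end{enumerate}
We have $2K\le N\le u/s=O(K/p_0)$, so the number of queries is constant. Also $K/N\ge Ks/u\ge(1-1/K)\rho$. By \Cref{thm:dist}, for large $K$, distinct polynomials on $\cD$ are at distance at least $2r$. In particular $Q$ is unique if it exists.

\paragraph{Analysis.} Let $y$ be random. Then $U$ is uniform, the law of $\cD$ given $U$ is invariant under permutations of $U$, and $y$ is uniform in $\cD$ given $\cD$. Let $E$ be the set where $f\ne P$, and let $e$ be its density in $\cD$. The restriction $P|_\cD$ has degree at most $d$. If $e<r$, the output is correct for every $y\in\cD$. If $e\ge r$, it is wrong on at most an $e+r\le2e$ fraction of $\cD$, and $e\le(2/\eps)(e-t)$. So the error rate is at most
\begin{equation}\label{eq:rate}
\frac4\eps\,\E(e-t)_+\;\le\;\frac4\eps\Big(\E(\mu_U(E)-t')_++\frac{\E(e-\mu_U(E))^2}{\eps\rho^d}\Big).
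\end{equation}
The first expectation on the right is at most $\eta\eps p^d/8$. This follows from \Cref{lem:sparse} if $p\le p_0$, and otherwise $U=[n]$ and the expectation is zero.

Two random points of $\cD$ intersect in $|F|+Js$ elements, where $J$ is hypergeometric with mean $K^2/N$ and variance at most $K$. Since $|F|<K$, $k-K<Ks\le k$ and $u-K-s<Ns\le u$, we have $|F|+sK^2/N=k^2/u+O(k/K)$. So \Cref{lem:variance} applies inside $U$ with $\gamma=O(K^{-1/2})$. Averaging over $U$ gives $\E(e-\mu_U(E))^2=O(K^{-1/2})\,p^d$. For large $K$, the right side of \eqref{eq:rate} is at most $\eta p^d$.
\end{proof}

\subsection{From Random Points to Every Point}

\begin{lemma}\label{lem:worst}
There is a constant $\eta_d>0$ with the following property. Given a randomized oracle $h$ for $P\in\cP_d(n,k,G)$ of error rate $\eta_dp^d$, and any point $x$, we can compute $P(x)$ with probability at least $3/4$ using $O_d\big(\min\{k,n/k\}^d\,q_G(\lceil2k^2/n\rceil)\big)$ calls to $h$.
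\end{lemma}

\begin{proof}
Put $\lambda=k^2/n$. Let \emph{layer $j$} be the set of points $y$ with $|y\cap x|=j$. Let $H(j)$ be its density, and let $e_j$ be the error rate of $h$ on it. Thus
\begin{equation}\label{eq:layers}
\sum_jH(j)\,e_j\le\eta_d\,p^d .
\end{equation}

Choose a random injection $\sigma:x\to[n]\setminus x$, and a random partition of $x$ into blocks $X_1,\dots,X_b$ whose sizes differ by at most one. The value of $b$ is set below. For $B\subseteq[b]$ put $X_B=\bigcup_{i\in B}X_i$ and
\[
z_B=X_B\cup\sigma(x\setminus X_B).
\]
The map $B\mapsto P(z_B)$ has degree at most $d$ on $\Boo^b$, and $z_{[b]}=x$. By M\"obius inversion there are integers $c_B$, depending only on $b$, $d$ and $B$, such that
\begin{equation}\label{eq:interp}
P(x)=\sum_{|B|\le d}c_B\,P(z_B).
\end{equation}
Let $\lambda_0=\lambda_0(d)\ge5d$ be a large constant.

\paragraph{Case 1: $\lambda\le\lambda_0$.} Take $b=k$, and evaluate \eqref{eq:interp} using $h$. This takes $O(k^d)$ calls, and $k\le\lambda_0n/k$. Each $z_B$ is uniform in layer $|B|$. For $j\le d$, the ratio $H(j)/\binom kj$ is the probability that a random point meets $x$ in one prescribed $j$-set. For large $k$ we have $p\le1/4$, and this probability is at least
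\[
(p/2)^j\Big(1-\frac{k}{n-k}\Big)^k\ge(p/2)^d\,e^{-2\lambda_0}.
\]
By \eqref{eq:layers}, the probability that some call is wrong is at most $\sum_{j\le d}\binom kje_j\le2^de^{2\lambda_0}\eta_d$. This is at most $1/4$ for small $\eta_d$.

\paragraph{Case 2: $\lambda>\lambda_0$.} Take $b=\lceil4d/p\rceil\le k$. Each block has size at most $\lambda/(2d)$. So for $|B|\le d$, the number $o_B=|X_B|$ is at most $\lambda/2$, and it takes at most $(d+1)^2$ different values. Put $\ell=\lfloor\lambda\rfloor$ and $m_B=2(\ell-o_B)$. Then $\lambda/2\le m_B\le2\ell$, and $m_B\le k-o_B$ because $2\lambda\le k$.

For each $B$, choose random distinct elements $w_1,\dots,w_{m_B}$ of $x\setminus X_B$. For $u\in\Boo^{2\ell}$, obtain $z_B(u)$ from $z_B$ by replacing $\sigma(w_i)$ with $w_i$ for every $i\le m_B$ with $u_i=1$. Define
\[
Q(u)=\sum_{|B|\le d}c_B\,P(z_B(u)),\qquad\widetilde Q(u)=\sum_{|B|\le d}c_B\,h(z_B(u)).
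\]
Then $Q$ has degree at most $d$, and $Q(0)=P(x)$. We run the cube corrector, amplified to success probability $0.9$, on $\widetilde Q$ at the point $0$. This takes $O(p^{-d}q_G(2\ell))$ calls to $h$, and $1/p\le k$ in this case. It remains to show that, with probability at least $0.9$, $\widetilde Q$ is within distance $2^{-d-2}$ of $Q$.

For fixed $u$, the point $z_B(u)$ is uniform in layer $j_B(u)=o_B+u_1+\dots+u_{m_B}$. For random $u$, this index has mean $\ell$ and variance at most $\lambda/2$. Call $u$ \emph{typical} if $|j_B(u)-\ell|\le A\sqrt\lambda$ for all $B$. There are at most $(d+1)^2$ different functions $j_B$. So for a suitable $A=A(d)\ge3$, at most a $2^{-d-3}$ fraction of the $u$ are atypical.

We claim that $H(j)=\Omega_d(1/\sqrt\lambda)$ whenever $|j-\ell|\le A\sqrt\lambda$. Writing $j=\lambda+t$,
\[
\frac{H(j+1)}{H(j)}=\frac{(k-j)^2}{(j+1)(n-2k+j+1)}=\frac{(k(1-p)-t)^2}{(\lambda+t+1)\,(n(1-p)^2+t+1)} .
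\]
Here $(k(1-p))^2=\lambda\cdot n(1-p)^2$, and both $k(1-p)$ and $n(1-p)^2$ are at least $\lambda$. For large $\lambda_0$, the ratio is therefore $1+O_d(1/\sqrt\lambda)$ throughout the range, so $H$ varies there by only a constant factor. The distribution $H$ has mean $\lambda$ and variance at most $\lambda$, so the range carries mass at least $3/4$. The claim follows.

Since $\Pr_u[j_B(u)=j]\le1/\sqrt{m_B}\le\sqrt{2/\lambda}$ for every $j$, the claim and \eqref{eq:layers} give
\[
\Pr\big[u\text{ is typical and }h(z_B(u))\ne P(z_B(u))\big]\le O_d(1)\sum_jH(j)e_j=O_d(\eta_dp^d).
\]
There are $O_d(p^{-d})$ sets $B$. So the expected fraction of $u$ that are typical and have $\widetilde Q(u)\ne Q(u)$ is $O_d(\eta_d)$. For small $\eta_d$, Markov's inequality shows that this fraction is at most $2^{-d-3}$ with probability at least $0.9$.
\end{proof}

\subsection{Putting Everything Together}

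\begin{proof}[Proof of \Cref{thm:main}]
For the upper bound, apply \Cref{lem:worst} to the oracle given by \Cref{lem:reduce} with $\eta=\eta_d$.

For the lower bound, put $\alpha=1/2-\eps$, $\lambda=k^2/n$ and $\tau=d+\lambda/\alpha$. Fix a point $x$ and a non-zero $g\in G$. For a $d$-subset $S$ of $x$, let $P_S(y)=g\prod_{i\in S}y_i$, and define
\[
f_S(y)=\begin{cases}P_S(y)&\text{if }|y\cap x|\le\tau,\\0&\text{otherwise.}\end{cases}
\]
A random $y$ contains $S$ with probability at most $p^d$. Conditioned on this, $|y\cap x|-d$ has mean $(k-d)^2/(n-d)\le\lambda$. By Markov's inequality, $f_S$ is within distance $\alpha p^d$ of $P_S$.

So on input $x$, a corrector must output $g$ on the oracle $f_S$, and $0$ on the zero oracle, each with probability at least $3/4$. Hence, for every $S$, its run on the zero oracle queries the support of $f_S$ with probability at least $1/2$. Any one point lies in the support of $f_S$ for at most a $(\tau/k)^d$ fraction of the sets $S$. Therefore the corrector makes at least $\frac12(k/\tau)^d=\Omega(\min\{k,n/k\}^d)$ queries.
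\end{proof}

\section{The List-Decoding Radius}\label{sec:list}

We begin with the balanced slice.

\begin{lemma}\label{lem:list-balanced}
\Cref{thm:list} holds when $n=2k$.
\end{lemma}

\begin{proof}
Let $L$ be the list size on the cube for radius $(1-\eps/2)2^{-d}$, from \Cref{thm:cube}. Suppose that $L+1$ polynomials are within distance $(1-\eps)2^{-d}$ of $f$. By \Cref{thm:dist}, any two of them are at distance at least $2^{-d-1}$. Restrict to a random subcube $\cC_M$. By \Cref{lem:variance} and Chebyshev's inequality, with probability $1-O(k^{-1/2})$ the restrictions are distinct and are all within distance $(1-\eps/2)2^{-d}$ of $f|_{\cC_M}$. This contradicts the choice of $L$.
\end{proof}

For general $k$ we restrict to $2k$ random coordinates. When $p$ is small, the polynomials in the list may all coincide on most such restrictions. We get around this with an inequality that holds for \emph{every} restriction and is linear in the number of polynomials that remain visible.

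\begin{proof}[Proof of \Cref{thm:list}]
Put $\kappa=\eps/10$ and $\Delta=(1-\kappa)2^{-d}$. On $\Boo^{2k}_k$, distinct polynomials are at distance at least $\Delta$. By \Cref{lem:list-balanced}, there is a constant $L_1$ such that at most $L_1$ of them are within distance $\Delta$ of any function. Put $r'=\lceil L_1/\kappa\rceil$ and $r=\lceil r'/\kappa\rceil$. Suppose for contradiction that at least $(2/\eps)2^{r+r'}$ polynomials are within distance $(1-\eps)p^d$ of $f$.

\paragraph{Fixing a basis.} Let $T$ be a random set of $2k$ coordinates, and let $R$ be a random $2d$-subset of $T$. Write $e_T(P)$ for the distance between $f$ and $P$ on $\binom Tk$. For each $P$ in the list, $\E[e_T(P)]\le(1-\eps)p^d$. So by Markov's inequality, with probability at least $\eps/2$ over $R$,
\begin{equation}\label{eq:condR}
\E[e_T(P)\mid R]\le(1-\eps/2)p^d .
\end{equation}
Fix $R$ for which at least $2^{r+r'}$ polynomials in the list satisfy \eqref{eq:condR}. Expand these polynomials as in \Cref{lem:basis}.

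\paragraph{A triangular sub-list.} We pick polynomials $P_1,\dots,P_{r+r'}$ and admissible sets $S_1,\dots,S_{r+r'}$ such that, whenever $i<j$, the coefficients of $S_i$ in $P_i$ and $P_j$ differ. At step $i$, choose $S_i$ whose coefficient is not the same in all the remaining polynomials. Choose $P_i$ having a least frequent coefficient, and discard all the polynomials with that coefficient. At least half remain, so the process runs for $r+r'$ steps.

\paragraph{The inequality.} For $T\supseteq R$, let $A$ be the set of $i\le r$ with $S_i\subseteq T$. By the restriction property, if $i\in A$ and $j>i$, then $P_i$ and $P_j$ differ on $\binom Tk$. We claim that
\begin{equation}\label{eq:linear}
\sum_{i\le r+r'}e_T(P_i)\ge(1-\kappa)\,\Delta\,|A| .
\end{equation}
Suppose first that $|A|\ge L_1/\kappa$. The polynomials indexed by $A$ have distinct restrictions, so at most $L_1\le\kappa|A|$ of them have $e_T\le\Delta$, and \eqref{eq:linear} follows. Otherwise $|A|\le r'$, and we can pair each $i\in A$ with its own index $j>r$. Each pair has $e_T(P_i)+e_T(P_j)\ge\Delta$, which again gives \eqref{eq:linear}.

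For large $k$ we have $\Pr[S_i\subseteq T\mid R]\ge((2k-3d)/n)^d\ge(1-\kappa)(2p)^d$. Take expectations in \eqref{eq:linear} and use \eqref{eq:condR}. This gives
\[
(r+r')(1-\eps/2)\,p^d\ge(1-\kappa)^3\,r\,p^d .
\]
Since $r'\le\kappa r$, the left side is at most $(1-0.4\eps)rp^d$. The right side is at least $(1-0.3\eps)rp^d$, a contradiction.
\end{proof}

\section{Local List Correction}\label{sec:llc}

By \Cref{thm:list}, the list has constant size. It is therefore enough to give a procedure that, for each fixed $P$ in the list, outputs a correct algorithm for $P$ with probability $\Omega(1)$. We then repeat the procedure $O(1)$ times and take the union of the outputs.

\subsection{The Balanced Slice}

\begin{lemma}\label{lem:llc-balanced}
The code $\cP_d(2k,k,G)$ has a local list corrector for radius $(1-\eps)2^{-d}$ that makes $\polylog(k)$ queries and outputs $O(1)$ algorithms.
\end{lemma}

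\begin{proof}
Fix $P$ within distance $(1-\eps)2^{-d}$ of $f$. Choose a random perfect matching $M$. Run the local list corrector of \Cref{thm:cube} on $f|_{\cC_M}$, with radius $(1-\eps/2)2^{-d}$. By \Cref{lem:variance}, with probability at least $3/4-o(1)$ one of its outputs computes $P$ on $\cC_M$. From each output $A$ we build a randomized oracle $h_A$ on the whole slice, and we output the algorithm of \Cref{lem:worst} applied to $h_A$.

\paragraph{The oracle $h_A$.} Let $H$ be a large constant and $s=\lfloor k/(10H)\rfloor$. On input $y$, suppose that $j$ edges of $M$ lie inside $y$. Then $j$ edges are disjoint from $y$, and we call the other $k-2j$ edges \emph{mixed}. If $j>0.3k$, output $0$. For random $y$ this happens with probability $o(1)$, since $j$ is concentrated around $k/4$.

A \emph{swap} exchanges an element of $y$ with an element outside $y$. We form $10H$ blocks, each consisting of $s$ swaps, with all the swaps disjoint. Of these blocks, $8H$ are arranged in $4H$ pairs. All the following choices are made at random.
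\begin{itemize}
\item Match each edge $\{a,a'\}$ inside $y$ with an edge $\{c,c'\}$ disjoint from $y$. Put the swaps $(a,c)$ and $(a',c')$ into the two different blocks of one pair. There is room, since $j\le4Hs$.
\item Fill all the remaining places with mixed edges, each regarded as a swap. There are enough of them, since $10Hs\le k$.
\end{itemize}
Let $\cD\cong\Boo^{10H}$ consist of the points obtained from $y$ by applying any set of blocks. Let $\cD'\subseteq\cD$ consist of the points where exactly one block of each pair is applied. By construction, $\cD'\subseteq\cC_M$.

Query $f$ on $\cD$, and list the degree-$d$ polynomials on $\cD$ within distance $(1-\eps/2)2^{-d}$ of $f|_\cD$. By \Cref{thm:cube}, their number is bounded independently of $H$. Run $A$, amplified, on every point of $\cD'$. Output $Q(y)$ for a listed $Q$ that agrees with all these answers, or $0$ if there is none.

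\paragraph{Analysis.} Let $M$ and $y$ be random, condition on $j\le0.3k$, and suppose for now that $A$ always returns the value of $P$. Record each block only by the two $s$-sets that it exchanges. The joint law of $y$, the blocks and their pairing is invariant under permutations of the coordinates, which act transitively on such structures. So $\cD$ has an invariant law, and given $\cD$, the point $y$ and the pairing are uniform and independent.

Two random points of $\cD$ intersect in $k-s\cdot\mathrm{Bin}(10H,1/2)$ elements. So \Cref{lem:variance} applies with $\gamma=O(H^{-1/2})$, and $P|_\cD$ is listed except with probability $O(H^{-1/2})$.

Now fix $\cD$ and a listed $Q\ne P|_\cD$. The set $Z$ where they differ has density at least $2^{-d}$ in $\cD$. Given the pairing, $\cD'$ is a random coset of the subspace of $\mathbb F_2^{10H}$ on which paired coordinates are equal. So the density of $Z$ in $\cD'$ has mean at least $2^{-d}$ and variance
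\[
\sum_{S\ne\emptyset}\widehat{\mathbf 1_Z}(S)^2\cdot\Pr[S\text{ is a union of pairs}].
\]
The probability here is at most $|S|/(10H-1)$, by considering the partner of one element of $S$. It is also at most $(4/5)^{|S|}$, because $S$ must avoid the unpaired blocks. Thus the variance is $O(H^{-1/2})$, and $Z$ misses $\cD'$ with probability $O(H^{-1/2})$.

Altogether the output is wrong with probability $O(H^{-1/2})+o(1)$. Choose $H$ large. By Markov's inequality, for a $0.99$ fraction of the matchings $M$ this probability is at most $\eta_d2^{-d-1}$. A correct $A$ can be amplified at constant cost so that it errs somewhere on $\cD'$ with probability at most $\eta_d2^{-d-1}$. So with probability at least $0.7$, some $h_A$ has error rate $\eta_d2^{-d}$, as \Cref{lem:worst} requires.
\end{proof}

\subsection{Arbitrary Slices}

We cover the slice by balanced sub-slices. Most of those that we need can be decoded uniquely, and only constantly many require a choice from a list.

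\begin{proof}[Proof of \Cref{thm:llc}]
Fix $P$ within distance $(1-\eps)p^d$ of $f$. Let $\gamma>0$ be a small constant and $t=\lfloor\gamma k\rfloor$. Partition $[n]$ at random into a set $W$ with $t\le|W|<2t$ and \emph{parts} $Y_1,\dots,Y_b$ of size $t$. Thus $b=O(1/p)$. Put $h=\lfloor(2k-|W|)/t\rfloor=O(1)$.

A \emph{window} $T$ consists of $W$, a random set of $h$ parts, and further random coordinates that bring its size to exactly $2k$. Let $e(T)$ be the distance between $f$ and $P$ on $\binom Tk$. Over the choice of the partition and the window, $T$ is a uniform $2k$-set. So with probability at least $\eps/2$, the partition satisfies $\E_T[e(T)]\le(1-\eps/2)p^d$. Assume that it does.

\paragraph{Clean and dirty sets.} For a $d$-subset $B$ of $[b]$, a \emph{$B$-window} is a window conditioned on the parts indexed by $B$ being among its $h$ parts. For small $\gamma$, this event has probability
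\[
\pi\ge\Big(\frac{h-d}{b}\Big)^d\ge\Big(\frac{2k-(d+3)t}{n}\Big)^d\ge(1-\eps/4)(2p)^d .
\]
Let $e_B$ be the mean of $e(T)$ over $B$-windows. Then
\[
e_B\le\frac{\E[e(T)]}{\pi}\le(1-\eps/4)2^{-d},\qquad\sum_Be_B=\binom hd\frac{\E[e(T)]}{\pi}\le\binom hd2^{-d}.
\]
Call $B$ \emph{clean} if $e_B\le2^{-d}/40$, and \emph{dirty} otherwise. At most $D=40\binom hd=O(1)$ sets are dirty.

If $B$ is clean, a fresh $B$-window has $e(T)\le2^{-d}/4$ with probability at least $0.9$. In that case \Cref{thm:main} computes $P$ anywhere on $\binom Tk$ with $\polylog(k)$ queries.

For any $B$, a $B$-window has $e(T)\le(1-\eps/8)2^{-d}$ with probability at least $\eps/8$. For every $B$ we sample a large constant number of $B$-windows, and run \Cref{lem:llc-balanced} on each of them with this radius. With probability at least $1/2$, every dirty $B$ gets a window $T$ and an algorithm that computes $P$ on $\binom Tk$.

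We output one algorithm for each way of guessing the dirty sets, together with one of these algorithms for each of them. There are $(1/p)^{O(1)}$ guesses. It remains to show that a correct guess lets us compute $P(x)$, for every $x$, with $\poly(1/p,\log k)$ queries.

\paragraph{Balancing the input on $W$.} Put $g=\lfloor|W|/(4d+4)\rfloor$. We first reduce to points $z$ with
\begin{equation}\label{eq:balancedW}
|z\cap W|\ge g\qquad\text{and}\qquad|W\setminus z|\ge g .
\end{equation}
If $|x\cap W|<|W|/2$, take $d+1$ disjoint groups of $g$ swaps, each swap exchanging an element of $x\setminus W$ with an element of $W\setminus x$. Otherwise take such groups exchanging elements of $x\cap W$ with elements outside $x\cup W$. Applying any non-empty set of groups to $x$ gives a point satisfying \eqref{eq:balancedW}. Since $P$ has degree at most $d$, the value $P(x)$ is a signed sum of the values at these $2^{d+1}-1$ points.

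\paragraph{A small slice through $z$.} Put $s=\max\{1,\lfloor g/(b+2d)\rfloor\}\le t/4$. We form disjoint blocks of size $s$ as follows.
\begin{itemize}
\item Cut each $z\cap Y_i$ into blocks, completing the last one with elements of $z\cap W$. This uses at most $b(s-1)\le g$ elements of $W$.
\item Cut the rest of $z\cap W$ into blocks and a remainder $F$ of size less than $s$.
\item Cut each $Y_i\setminus z$ into blocks, discarding the remainder.
\item Take a set $R$ of $2d$ blocks inside $W\setminus z$.
\end{itemize}
The point $z$ is the union of $F$ and $K$ blocks, where $d\le K\le k/s=O(1/p)$. The unions of $F$ with any $K$ blocks form a slice whose coordinates are the blocks, and $P$ has degree at most $d$ on it. Expand $P$ there as in \Cref{lem:basis}, with $R$ last. Then $P(z)$ is the sum of the $O(K^d)$ coefficients $c_S$, where $S$ ranges over the sets of at most $d$ blocks of $z$.

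\paragraph{Computing a coefficient.} Every block lies in $W\cup Y_i$ for some $i$. So for each $S$ there is a $d$-set $B$ such that every $B$-window $T$ contains $F$, the blocks of $R$ and the blocks of $S$. Such a window also contains at least
\[
\frac{h(t-s)}{s}\ge\frac34\cdot\frac{2k-3t}{s}\ge K
\]
blocks outside $R$. Choose $K$ of the blocks in $T$ outside $R$, including those of $S$, and add the blocks of $R$. These $K+2d$ blocks span a sub-slice of $\binom{K+2d}{2d}=\poly(1/p)$ points, all in $\binom Tk$. By the restriction property, the values of $P$ at these points determine $c_S$.

If $B$ is dirty, we obtain these values from the guessed window and algorithm. If $B$ is clean, we obtain them from a fresh $B$-window using \Cref{thm:main}. After amplifying each evaluation, $c_S$ is correct with probability at least $0.8$. Repeating $O(\log(K+1))$ times and taking the most frequent answer makes all the coefficients, for all $2^{d+1}-1$ points $z$, correct with probability at least $3/4$. The total number of queries is $\poly(1/p,\log k)$.
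\end{proof}

\end{document}
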